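\documentclass[letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand*{\eps}{\varepsilon}
\newcommand*{\E}{\mathbb{E}}
\renewcommand*{\P}{\mathbb{P}}
\newcommand*{\cQ}{\mathcal{Q}}
\newcommand*{\BIS}{\#BIS}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\poly}{poly}

\title{Subexponential algorithms for the Potts model on small-set expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Low-temperature algorithms for the ferromagnetic Potts model on small-set expanders, and on graphs with $k$ small Laplacian eigenvalues, enumerate the large-scale states of the model and take time exponential in $k$. We show that this enumeration can be avoided. For any $\delta>0$, below a temperature that depends on neither $k$ nor the maximum degree, counting and sampling on such a graph reduce in polynomial time to sampling on minors with $O(k^{1+\delta})$ edges. Solving the minors with a recent algorithm of Liu and Yin gives running time $\poly(n,1/\eps)\exp(O(k^{1/3+\delta}))$. This yields an FPRAS for $k$ as large as $(\log n)^c$ for any $c<3$, where the previous limit was $k=O(\log n)$. The reduction rests on a structural theorem: with constant probability, Glauber dynamics quickly forgets its initial state everywhere outside one fixed set of $O(k^{1+\delta})$ edges.
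\end{abstract}

\section{Introduction}

The $q$-color ferromagnetic Potts model on a graph $G=(V,E)$ at inverse temperature $\beta>0$ has partition function
\[ Z_G(\beta)=\sum_{\omega:V\to[q]}e^{\beta m_G(\omega)}, \]
where $m_G(\omega)$ is the number of edges whose ends receive the same color. For $q=2$ there is an efficient approximation algorithm on every graph~\cite{JS93}. For $q\ge3$ approximation is at least as hard as \BIS, the problem of approximately counting independent sets in bipartite graphs~\cite{GJ12,GSVY16}. One therefore asks which features of a graph make the problem difficult.

At low temperature, expanders are easy. Jenssen, Keevash and Perkins~\cite{JKP20} showed that the model is then a small perturbation of its $q$ monochromatic states. Carlson, Davies and Kolla~\cite{CDK} extended this to small-set expanders that split into fewer than $k$ expanding parts, by expanding around every coloring that is constant on each part. Narang~\cite{Nar26} recently treated all graphs with $k$ small Laplacian eigenvalues. Both extensions list the large-scale states of the model, and both take time exponential in $k$. There really can be exponentially many such states, as when $k$ large expanders are joined by a few edges each.

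This example suggests that the model on $G$ should be about as hard as a Potts model on a graph of size $k$, however large $G$ is. We prove this, up to replacing $k$ by $k^{1+\delta}$. Consequently any algorithm for general graphs can be run with $k^{1+\delta}$ in place of the number of edges. The subexponential algorithm of Liu and Yin~\cite{LY26} then gives a running time that is polynomial in $n$ and subexponential in $k$.

\subsection{Connections to Unique Games}

The program of~\cite{CDK} follows the development of algorithms for Unique Games. These progressed from expanders~\cite{AKK08} to graphs with few small eigenvalues, which are handled by enumerating a net of the corresponding eigenspace~\cite{Kol11,ABS15}. The counting algorithms of~\cite{CDK,Nar26} are analogues of that enumeration. Our algorithm computes neither an eigenspace nor a partition of the graph. The eigenvectors appear only in the analysis, where they bound the number of edges on which a Markov chain is slow. The algorithm finds those edges by running the chain.

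\subsection{Preliminaries}

Throughout, $G=(V,E)$ is a simple graph with $n$ vertices, $m$ edges and minimum degree at least $d\ge1$. Minors may have loops and parallel edges, and logarithms are natural. For $S\subseteq V$, let $\partial S$ be the set of edges leaving $S$ and let $\vol(S)$ be the sum of the degrees in $S$. The \emph{threshold rank} $k_\eta(G)$ is the number of eigenvalues of the normalized Laplacian that are smaller than $\eta$.

We use a form of small-set expansion in which smallness may be measured by any weights. Call $G$ a \emph{$(K,\alpha)$-expander} if there is $w:V\to\mathbb R_{\ge0}$ with $w(V)\le K$ such that
\begin{equation}\label{eq:sse}
|\partial S|\ge\alpha\vol(S)\qquad\text{whenever } w(S)<1 .
\end{equation}
Here $w(S)=\sum_{x\in S}w(x)$. A set is \emph{light} if its weight is less than $1$, and \emph{heavy} otherwise. Since $V$ has no boundary it is heavy, and so $K\ge1$.

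For $q\ge1$ and an activity $v>0$, the \emph{random-cluster model} is the distribution
\[ \pi_v(A)\propto v^{|A|}q^{c(A)}\qquad(A\subseteq E), \]
where $c(A)$ is the number of components of $(V,A)$. Edges in $A$ are \emph{open} and the others are \emph{closed}. If $q$ is an integer and $v=e^\beta-1$, the normalizing constant is $Z_G(\beta)$, and coloring the components of $A$ independently and uniformly gives a sample from the Potts model~\cite{Gri06}. We use this identity to define $Z_G(\beta)$ for all $q\ge1$. In algorithmic statements, $q$, $v$, $d$, $\alpha$, $\eta$ and $\delta$ are fixed rationals on which implicit constants may depend.

Our temperature conditions are stated in terms of
\[ b:=\log\left(1+\frac{e^\beta-1}{q}\right)\qquad\text{and}\qquad h:=\frac{\log(2ed)}{d}. \]
Note that $b\ge\beta-\log q$, and that $b\ge\beta/q$ by convexity.

A \emph{relative $\eps$-approximation} to $z$ is a number within a factor $e^{\eps}$ of $z$. To \emph{count and sample with error $\eps$} means to output such an approximation to $Z_G(\beta)$ with probability at least $3/4$, and to output a sample whose law is within total variation distance $\eps$ of $\pi_v$. A counting algorithm with running time $\poly(n,1/\eps)$ is an \emph{FPRAS}.

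Finally, we define the Glauber dynamics. To \emph{update} an edge $f$ of a configuration $A$, draw $U$ uniformly from $[0,1]$. Make $f$ open if $U\le v/(v+q)$, or if $U\le v/(v+1)$ and the ends of $f$ are connected in $A\setminus\{f\}$. Otherwise make $f$ closed. This resamples $f$ from its conditional law, so it preserves $\pi_v$. If two configurations $A\subseteq A'$ are updated with the same $U$, the inclusion is preserved. A \emph{sweep} updates each edge once, in a fixed order.

\subsection{Our results}

Our first result needs only the plain small-set expansion condition.

\begin{theorem}\label{thm:sse}
Let $q\ge1$ and $\alpha,\delta\in(0,1]$, and suppose that $b\ge240h/(\alpha\delta)$. Given $k$ and a graph $G$ of minimum degree at least $d$ in which $|\partial S|\ge\alpha\vol(S)$ whenever $|S|<n/k$, we can count and sample with error $\eps$ in time
\[ \poly(n,1/\eps)\cdot\exp\big(O(k^{1/3+\delta})\big). \]
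\end{theorem}

The same bound holds under a purely spectral hypothesis.

\begin{theorem}\label{thm:rank}
Let $q\ge1$ and $\eta,\delta\in(0,1]$, and suppose that $b\ge480h/(\eta\delta)$. On every graph $G$ of minimum degree at least $d$ we can count and sample with error $\eps$ in time
\[ \poly(n,1/\eps)\cdot\exp\big(O(k_\eta(G)^{1/3+\delta})\big). \]
In particular, there is an FPRAS when $k_\eta(G)=O\big((\log n)^{3/(1+3\delta)}\big)$.
\end{theorem}

Taking $d=1$ shows that $\beta\ge\log q+C/(\eta\delta)$ suffices on all graphs without isolated vertices, for an absolute constant $C$. For larger $d$ it is enough that $\beta\ge Cq\log(2d)/(\eta\delta d)$. Both theorems follow from a reduction, which is our main algorithmic result.

\begin{theorem}\label{thm:reduction}
Let $q\ge1$ and $\alpha,\delta\in(0,1]$, and suppose that $b\ge240h/(\alpha\delta)$. Given $K$ and a $(K,\alpha)$-expander $G$ of minimum degree at least $d$, we can count and sample with error $\eps$ in time $\poly(n,1/\eps)$, using an oracle that samples from the random-cluster model on minors of $G$ with at most
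\[ (48dK)^{1+\delta} \]
edges. Each query has the same $q$, has a rational activity $v'\ge v$ of bit length $O(\log(n/\eps))$, and asks for total variation error $1/\poly(n,1/\eps)$.
\end{theorem}

The algorithm is not given the weights $w$. Its analysis rests on the following property of the Glauber dynamics.

\begin{theorem}\label{thm:coupling}
Let $G$ be a connected $(K,\alpha)$-expander of minimum degree at least $d$, where $\alpha\in(0,1]$. Let $q\ge1$, let $r\ge2$ be an integer, and suppose that $b\ge80rh/\alpha$. Run $\tau=2+\lceil r\log m\rceil$ sweeps from each of the configurations $E$ and $\emptyset$, using the same random numbers, and let $p_f$ be the probability that the two results differ at the edge $f$. Then
\[ \sum_{f\in E}p_f^{1/r}\le3dK . \]
\end{theorem}

The exponent $1/r$ is the important feature. A bound on $\sum_fp_f$ would say only that there are few disagreements. A bound on $\sum_fp_f^{1/r}$ also says that we can predict where they will be.

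The reduction has a simple converse, which explains why an algorithm for general graphs must be involved. Let $q$ be an integer, let $H$ be any graph on $N$ vertices, and let $s\ge\max\{N,d+1\}$. Form $G$ by identifying each vertex of $H$ with a vertex of its own copy of the clique $K_s$. Degrees in $G$ are at most $2s$, and a set $S$ with $|S|<s/2$ has $|\partial S|\ge s|S|/2$. Hence $G$ satisfies the expansion hypothesis of Theorem~\ref{thm:sse} with $k=2N$ and $\alpha=1/4$. Moreover $Z_G=Z_H\cdot(Z_{K_s}/q)^N$, and $Z_{K_s}$ can be computed in polynomial time by summing over the sizes of the color classes. A running time $\poly(n,1/\eps)T(k)$ on small-set expanders therefore gives running time $\poly(N,1/\eps)T(2N)$ on all graphs.

We now deduce Theorems~\ref{thm:sse} and~\ref{thm:rank} from Theorem~\ref{thm:reduction}. A graph as in Theorem~\ref{thm:sse} is a $(k,\alpha)$-expander with $w\equiv k/n$. For Theorem~\ref{thm:rank} we use the following fact.

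\begin{fact}\label{fact:rank}
Every graph $G$ without isolated vertices is a $(2k_\eta(G),\eta/2)$-expander.
\end{fact}
\begin{proof}
Let $L$ be the normalized Laplacian, and let $\Pi$ project orthogonally onto the span of its eigenvectors with eigenvalue less than $\eta$. Put $w(x)=2\Pi_{xx}$, so that $w(V)=2k_\eta(G)$. For a nonempty light set $S$, let $y$ be the unit vector with $y_x=\sqrt{\deg(x)/\vol(S)}$ on $S$ and $y_x=0$ elsewhere. The submatrix of $\Pi$ indexed by $S$ is positive semidefinite with trace less than $1/2$, so $y^{\mathsf T}\Pi y<1/2$. Thus
\[ \frac{|\partial S|}{\vol(S)}=y^{\mathsf T}Ly\ge\eta\,(1-y^{\mathsf T}\Pi y)\ge\frac\eta2.\qedhere \]
\end{proof}

The number $k_\eta(G)$ can be computed in polynomial time. It is the number of negative eigenvalues of the rational matrix $(1-\eta)\mathsf D-\mathsf A$, where $\mathsf D$ and $\mathsf A$ are the degree and adjacency matrices.

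It remains to implement the oracle. A positive set function $W$ is \emph{log-supermodular} if $W(A\cup A')W(A\cap A')\ge W(A)W(A')$ for all $A,A'$.

\begin{theorem}[{Liu and Yin~\cite[Theorem 1.2]{LY26}}]\label{thm:LY}
Let $W$ be a positive, rational, log-supermodular function on the subsets of a set of size $M\ge2$. Suppose that its values have bit length at most $B$ and can be evaluated in time $T_W$. Then one can sample from the distribution proportional to $W$, within total variation distance $\xi\le1/2$, in time
\[ \exp\Big(O\big(M^{1/3}\log^{2/3}M\,\log^{2/3}(M+B)\big)\Big)\cdot\poly(M,B,T_W,\log(1/\xi)). \]
\end{theorem}

Random-cluster weights with $q\ge1$ are log-supermodular. After isolated vertices are deleted, our queries have $M=O(K^{1+\delta})$ and $B=O(M\log(n/\eps))$. The exponent in Theorem~\ref{thm:LY} is then $O(K^{1/3+\delta/2}y)$, where $y=\log\log(16n/\eps)$. If $y\le K^{\delta/2}$, this is $O(K^{1/3+\delta})$. Otherwise it is $y^{O(1)}=O(\log(n/\eps))$. Theorems~\ref{thm:sse} and~\ref{thm:rank} follow, and we are left to prove Theorems~\ref{thm:reduction} and~\ref{thm:coupling}.

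\subsection{Technical overview}

The algorithm alternates sweeps of Glauber dynamics with a step that resamples one block $F$ of edges, given all the others. The block step is a random-cluster problem on a minor with $|F|$ edges. If the sweeps make two configurations agree outside $F$, then the block step makes them agree everywhere. Theorem~\ref{thm:coupling} shows that a small block suffices.

To prove that theorem we trace disagreements backwards in time. A disagreement can pass from one edge to another only within a minimal cut on which every recent update was unlucky. Cuts with a light side are controlled by a Peierls argument, so a long-lived disagreement must come from a cut with two heavy sides. We do not count the cuts of this second kind. We bound the expected number of edges they cover, using a potential function that takes values in $[0,K]$ and drops by one whenever two heavy percolation clusters merge. This is done at a higher temperature than the one of interest. Lowering the temperature raises the relevant probabilities to a power, which turns the first-moment bound into a bound on fractional powers.

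\subsection{Related work}

The closest earlier result is due to Narang~\cite{Nar26}, who obtains running time $\poly(n,1/\eps)\exp(O(k_\eta))$ for $\beta\ge\beta_0(q,\eta)$. He also uses the diagonal entries of $\Pi$, to sample vertices that meet non-expanding sets. The algorithm of~\cite{CDK} is exponential in $k$, assumes bounded degree, and requires $\beta$ to grow polynomially with $k$. It has two advantages over ours: it is deterministic, and for large degrees its temperature condition depends better on $q$. Applied directly to $G$, the algorithm of~\cite{LY26} takes time $\exp(\widetilde O(m^{1/3}))$ at any temperature. The exponent $1/3$ in our results is theirs, and our contribution is the replacement of $m$ by $k^{1+\delta}$.

Several tools in the proof are standard. Coupling a monotone chain from its extreme states is the basis of the method of Propp and Wilson~\cite{PW96}. Tracing dependencies backwards in time is the idea of information percolation~\cite{LS16}. Blanca and Gheissari~\cite{BG23} related low-temperature random-cluster mixing to supercritical percolation. Lemma~\ref{lem:pivotal} is in the spirit of the sampling lemma of Karger, Klein and Tarjan~\cite{KKT95}, and inequality~\eqref{eq:power} is classical in percolation theory~\cite{Gri99}.

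\subsection{Further questions}

We do not settle the central question of whether the ferromagnetic Potts model, or \BIS, has an FPRAS on all graphs. By the converse above and~\cite{GSVY16}, an FPRAS for small-set expanders with $k\le n^c$, for any fixed $c>0$ and integer $q\ge3$, would already give one for \BIS. In the other direction, Theorem~\ref{thm:reduction} transfers any faster sampler for general graphs to small-set expanders.

It would be interesting to reduce to $O(k)$ edges at a fixed temperature, and to make the reduction deterministic. We also do not know an analogue for the bipartite hard-core model, where the extreme configurations fail to couple quickly even on an expander.

\subsection{Organisation}

Section~\ref{sec:alg} derives Theorem~\ref{thm:reduction} from Theorem~\ref{thm:coupling}, and Section~\ref{sec:coupling} proves Theorem~\ref{thm:coupling}.

\section{Approximating Potts partition functions}\label{sec:alg}

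Each component of a $(K,\alpha)$-expander is a $(K,\alpha)$-expander, and the model factorizes over components. After replacing $\eps$ by $\eps/n$ and amplifying success probabilities by taking medians, we may assume that $G$ is connected. Set
\[ r=1+\lceil1/\delta\rceil,\qquad M=\big\lfloor(48dK)^{r/(r-1)}\big\rfloor . \]
Then $M\le(48dK)^{1+\delta}$ and $r\le3/\delta$. In particular $b\ge80rh/\alpha$, so Theorem~\ref{thm:coupling} applies. Since $b$ increases with the activity, it also applies at every activity $v'\ge v$.

\subsection{Choosing the block}

\begin{lemma}\label{lem:block}
In time $\poly(n,\log(1/\xi))$ we can find $F\subseteq E$ with $|F|\le M$ such that, with probability at least $1-\xi$, we have $\sum_{f\notin F}p_f\le1/4$.
\end{lemma}
\begin{proof}
Let $\theta=(48dK)^{-r/(r-1)}$ and $F^*=\{f:p_f\ge\theta\}$. By Theorem~\ref{thm:coupling},
\[ |F^*|\le3dK\theta^{-1/r}\le(48dK)^{r/(r-1)}
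\qquad\text{and}\qquad
\sum_{f\notin F^*}p_f\le3dK\theta^{1-1/r}=\frac1{16}. \]
Hence $|F^*|\le M$. Repeat the experiment in Theorem~\ref{thm:coupling} independently $O(m^2\log(2m/\xi))$ times. By Hoeffding's inequality, with probability at least $1-\xi$ the empirical frequencies $\hat p_f$ all satisfy $|\hat p_f-p_f|\le1/(16m)$. Let $F$ consist of the $\min\{M,m\}$ edges with the largest $\hat p_f$. Then
\[ \sum_{f\notin F}p_f\le\frac1{16}+\sum_{f\notin F}\hat p_f\le\frac1{16}+\sum_{f\notin F^*}\hat p_f\le\frac3{16}.\qedhere \]
\end{proof}

\subsection{Sampling}\label{sec:sampling}

Fix a set $F$ with $\sum_{f\notin F}p_f\le1/4$. A \emph{round} consists of $\tau$ sweeps, followed by resampling $A\cap F$ from $\pi_v$ conditioned on $A\setminus F$. A round preserves $\pi_v$. The conditional law in its last step is the random-cluster model on the minor obtained by contracting the open edges outside $F$ and deleting the closed ones. This minor has $|F|$ edges, so the step is one oracle query.

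Suppose first that the oracle is exact. Run a round from two arbitrary configurations, using the same random numbers in the sweeps. Both stay between the configurations started from $\emptyset$ and from $E$. By a union bound, with probability at least $3/4$ they agree outside $F$ after the sweeps. In that case their block steps have the same law, and we couple them to give the same result. Taking one of the configurations to be stationary, we see that after $R$ rounds the total variation distance from $\pi_v$ is at most $4^{-R}$.

To sample with error $\xi$, apply Lemma~\ref{lem:block} with failure probability $\xi/3$, run $R=\lceil\log_4(3/\xi)\rceil$ rounds with fresh randomness, and allow error $\xi/(3R)$ in each query. The errors sum to at most $\xi$.

\subsection{Proof of Theorem~\ref{thm:reduction}}

We obtain the counting algorithm from the usual telescoping product. Define
\[ Y(u)=\sum_{A\subseteq E}u^{-|E\setminus A|}q^{c(A)}, \]
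so that $Z_G(\beta)=v^mY(v)$. Since $1\le c(A)\le1+|E\setminus A|$, we have $q\le Y(u)\le q(1+q/u)^m$. Put $v_j=v(1+j/m)$, and let $J\ge1$ be least such that $v_J\ge2qm/\eps$. Then $J=O(m^2/\eps)$, each $v_j$ has bit length $O(\log(n/\eps))$, and $q$ is a relative $\eps/2$-approximation to $Y(v_J)$. For $j<J$,
\[ \frac{Y(v_{j+1})}{Y(v_j)}=\E_{A\sim\pi_{v_j}}\left[\Big(\frac{v_j}{v_{j+1}}\Big)^{|E\setminus A|}\right]. \]
The random variable on the right lies in $[1/e,1]$, because $v_j/v_{j+1}\ge m/(m+1)$.

Use Section~\ref{sec:sampling} at activity $v_j$ with $\xi=\eps/(12J)$. Averaging $O(J^2\eps^{-2}\log(2J))$ independent samples estimates this ratio to within $\eps/(6J)$, with probability at least $1-1/(4J)$. The ratio and its estimate are both at least $1/e$, so the estimate is a relative $\eps/(2J)$-approximation. Dividing $qv^m$ by the product of the $J$ estimates gives a relative $\eps$-approximation to $Z_G(\beta)$ with probability at least $3/4$. \qed

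\section{Coupling outside a small set of edges}\label{sec:coupling}

In this section $G$ is a connected $(K,\alpha)$-expander with minimum degree at least $d$, and $w$ satisfies~\eqref{eq:sse}. We write
\[ s_0:=20h/\alpha, \]
so the hypothesis of Theorem~\ref{thm:coupling} is $b\ge4rs_0$. A vertex set is \emph{connected} if it is nonempty and induces a connected subgraph. A \emph{bond} is a cut $\partial S$ for which both $S$ and $V\setminus S$ are connected. It is \emph{wide} if both sides are heavy, and \emph{narrow} otherwise.

\subsection{Counting connected sets}

Every nonempty vertex set has volume at least $d$. We will repeatedly use the estimates
\begin{equation}\label{eq:elem}
t\le e^{ht}\quad(t\ge d),\qquad\qquad\sum_{t\ge d}e^{-2ht}\le\frac1{16}.
\end{equation}
The first holds because $(2ed)^{t/d}\ge d(2e)^{t/d}\ge t$. For the second, $h\ge1/d$ gives $1/(1-e^{-2h})\le1+d/2$, so the sum is at most $(1+d/2)/(2ed)^2\le1/16$.

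\begin{lemma}\label{lem:count}
For $x\in V$ and an integer $t$, there are at most $e^{ht}$ pairs $(T,\cQ)$ in which $T$ is a connected set of volume $t$ containing $x$, and $\cQ$ is a partition of $T$ into connected sets.
\end{lemma}
\begin{proof}
Take a spanning tree of each part, and extend their union to a spanning tree of $T$. Explore this tree from $x$ in breadth-first order. At each vertex go through all incident edges of $G$ in a fixed order, writing $1$ if the edge leads to a child and $0$ otherwise. The resulting string determines the tree. It has length $t$ and contains $|T|-1\le t/d$ ones, so there are at most
\[ \sum_{i\le t/d}\binom ti\le(ed)^{t/d} \]
possible trees. The partition is determined by specifying which tree edges join different parts, and there are at most $2^{t/d}$ ways to do this.
\end{proof}

\subsection{Dealing with the wide bonds}

Under the measure $\P_s$, each edge is \emph{marked} independently with probability $e^{-s}$. A \emph{cluster} is the vertex set of a component of the graph of unmarked edges. Let $X$ be the set of edges whose ends lie in two different heavy clusters.

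\begin{lemma}\label{lem:pivotal}
There is $s\in[s_0,2s_0]$ with $\E_s|X|\le K/s_0$.
\end{lemma}
\begin{proof}
Let $\Psi=\sum_C\min\{1,w(C)\}$, where the sum is over clusters, so that $0\le\Psi\le K$. Removing a mark never increases $\Psi$, and removing the mark from an edge of $X$ decreases $\Psi$ by $1$. Differentiating the product measure gives
\[ -\frac{\mathrm d}{\mathrm ds}\E_s\Psi
=\sum_{f\in E}e^{-s}\Big(\E_s[\Psi\mid f\text{ marked}]-\E_s[\Psi\mid f\text{ unmarked}]\Big)
\ge\sum_{f\in E}\P_s(f\in X). \]
Hence $\int_{s_0}^{2s_0}\E_s|X|\,\mathrm ds\le K$.
\end{proof}

Let $W_f$ be the event that $f$ belongs to a wide bond all of whose edges are marked. This event is increasing in the set of marked edges.

\begin{lemma}\label{lem:wide}
We have $\sum_{f\in E}\P_{2s_0}(W_f)\le dK$.
\end{lemma}
\begin{proof}
By monotonicity it suffices to prove the bound under $\P_s$, with $s$ from Lemma~\ref{lem:pivotal}. Note that $s\alpha\ge20h$.

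A \emph{hole} is a component of the subgraph of $G$ induced by the union of the light clusters. Each hole is a union of light clusters, and every cluster outside a hole and adjacent to it is heavy. Call a hole \emph{bad} if it is heavy, or if it is adjacent to at least two heavy clusters.

We first show that
\begin{equation}\label{eq:cover}
\sum_{f\in E}\mathbf 1_{W_f}\le|X|+\sum_{T\text{ a bad hole}}\vol(T).
\end{equation}
Suppose that $f\notin X$ lies in a wide bond whose edges are all marked. Each cluster lies on one side of the bond, so the ends of $f$ are in different clusters, and one end lies in a hole $T$. We must show that $T$ is bad. If $T$ is adjacent to no heavy cluster, then $T=V$, which is heavy. Suppose that $T$ is adjacent to exactly one heavy cluster $C$, and let $S$ be the side of the bond that avoids $C$. Both ends of $f$ lie in $T\cup C$, so $S$ meets $T$. The set $S$ is connected and every edge leaving $T$ goes to $C$, so $S\subseteq T$. Thus $T$ is heavy, and~\eqref{eq:cover} follows.

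To estimate the right side of~\eqref{eq:cover}, fix a connected set $T$ of volume $t$ and a partition $\cQ$ of $T$ into light connected sets. Let $\Lambda=\bigcup_{Q\in\cQ}\partial Q$. Then $\partial T\subseteq\Lambda$, and $|\Lambda|\ge\alpha t/2$ by~\eqref{eq:sse}. If $T$ is a hole whose clusters are the parts of $\cQ$, then every edge of $\Lambda$ is marked.

\smallskip\noindent\emph{Heavy holes.}
The last event has probability at most $e^{-s\alpha t/2}\le e^{-10ht}$. By Lemma~\ref{lem:count} and~\eqref{eq:elem},
\begin{equation}\label{eq:heavyholes}
\E_s\sum_{T\text{ a heavy hole}}\vol(T)
\le\E_s\sum_{T\text{ a hole}}w(T)\vol(T)
\le\sum_{x\in V}w(x)\sum_{t\ge d}t\,e^{ht}e^{-10ht}\le\frac K{16}.
\end{equation}

\smallskip\noindent\emph{Holes adjacent to two heavy clusters.}
Let $H_{T,\cQ}$ be the event that $T$ is a hole, that its clusters are the parts of $\cQ$, and that it is adjacent to at least two heavy clusters. Condition on the marks $\zeta$ on the edges of $G-T$. The event $H_{T,\cQ}$ is impossible unless the clusters of $G-T$ adjacent to $T$ are all heavy and number at least two. Suppose this is so. Let $C$ be one of these clusters with the fewest edges to $T$, let $C'$ be another, and let $I$ be the nonempty set of edges between $T$ and $C$. Since $|I|\le|\partial T|/2\le|\Lambda|/2$,
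\[ \P_s(H_{T,\cQ}\mid\zeta)\le e^{-s|\Lambda|}\le e^{-s|I|}e^{-s\alpha t/4}\le e^{-s|I|}e^{-5ht}. \]

We compare this with the event that all edges of $I$ are marked, while a fixed spanning tree of $T$ and a fixed edge from $T$ to $C'$ are unmarked. On this event $C$ is a cluster of $G$, and $T\cup C'$ lies in a different heavy cluster. Hence $I\subseteq X$. As $s\ge1/d$ we have $1-e^{-s}\ge1/(2d)$, and therefore
\[ \P_s(X\cap\partial T\ne\emptyset\mid\zeta)\ge e^{-s|I|}(1-e^{-s})^{|T|}\ge e^{-s|I|}e^{-ht}. \]
Combining the two displays and averaging over $\zeta$ gives
\[ \P_s(H_{T,\cQ})\le e^{-4ht}\sum_{f\in\partial T}\P_s(f\in X). \]
If $f\in\partial T$ then $T$ contains one of the two ends of $f$. So Lemma~\ref{lem:count} and~\eqref{eq:elem} yield
\begin{equation}\label{eq:twoholes}
\sum_{T,\cQ}\vol(T)\,\P_s(H_{T,\cQ})
\le\sum_{f\in E}\P_s(f\in X)\cdot2\sum_{t\ge d}t\,e^{ht}e^{-4ht}\le\frac18\E_s|X| .
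\end{equation}

Finally, $s_0\ge20/d$, so~\eqref{eq:cover}, \eqref{eq:heavyholes} and~\eqref{eq:twoholes} give
\[ \sum_{f\in E}\P_s(W_f)\le\frac{9K}{8s_0}+\frac K{16}\le dK.\qedhere \]
\end{proof}

We now pass to the temperature of interest. Write $u_f:=\P_b(W_f)$. The marked set under $\P_{4rs_0}$ has the law of the intersection of $2r$ independent marked sets drawn from $\P_{2s_0}$. If the intersection satisfies the increasing event $W_f$, then so does each of these sets. Since $b\ge4rs_0$, it follows that
\begin{equation}\label{eq:power}
u_f\le\P_{4rs_0}(W_f)\le\P_{2s_0}(W_f)^{2r}.
\end{equation}
By Lemma~\ref{lem:wide},
\begin{equation}\label{eq:fractional}
\sum_{f\in E}u_f^{1/(2r)}\le dK .
\end{equation}

\subsection{Dealing with the narrow bonds}

We return to the dynamics. Let $\le$ be the order of the edges within a sweep, and write $(f,i)$ for the update of $f$ in sweep $i$. Call an update \emph{weak} if its random number exceeds $v/(v+q)$. Updates are weak independently, each with probability $q/(v+q)=e^{-b}$, and only a weak update can leave an edge closed.

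For a bond $B$ and $f\in B$, define the \emph{slice}
\[ \sigma(B,f,i)=\{(g,i):g\in B,\ g\le f\}\cup\{(g,i-1):g\in B,\ g>f\}. \]
For $2\le i\le\tau$, it consists of the most recent update of each edge of $B$, just after $(f,i)$ is performed. For counting purposes we allow $i$ to be any integer. The slice is narrow or wide according as $B$ is, and it is \emph{weak} if all its updates are weak.

A \emph{chain} of length $j\ge0$ from $z_0$ to $z_j$ is a sequence
\[ \Gamma=(z_0,\sigma_1,z_1,\dots,\sigma_j,z_j) \]
in which each $\sigma_a$ is a narrow slice containing the updates $z_{a-1}$ and $z_a$. Its \emph{size} is $\|\Gamma\|=\sum_a|\sigma_a|$. Reversing a chain, or adding a constant to all its sweep indices, gives a chain of the same size.

\begin{lemma}\label{lem:chains}
Let $\lambda\ge s_0/4$. For any update $z$ and any $j\ge0$, the sum of $e^{-\lambda\|\Gamma\|}$ over chains $\Gamma$ of length $j$ starting at $z$ is at most $8^{-j}$.
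\end{lemma}
\begin{proof}
By induction it suffices to treat $j=1$. A narrow bond containing the edge of $z$ has the form $B=\partial S$, where $S$ is light, connected and contains an end of that edge. By Lemma~\ref{lem:count} there are at most $2e^{ht}$ such sets of volume $t$, and for each of them $\alpha t\le|B|\le t$. For each $f\in B$ exactly one slice $\sigma(B,f,i)$ contains $z$, and this slice offers $|B|$ choices of $z_1$. By~\eqref{eq:elem} the sum is at most
\[ \sum_{t\ge d}2e^{ht}\,t^2e^{-5ht}\le2\sum_{t\ge d}e^{-2ht}\le\frac18.\qedhere \]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:coupling}}

We call the configurations started from $E$ and from $\emptyset$ the \emph{upper} and \emph{lower} configurations. An update \emph{disagrees} if it leaves its edge open in the upper configuration and closed in the lower. Call $(g,i)$ a \emph{source} if $i=1$, or if $2\le i\le\tau$ and $\sigma(B,g,i)$ is weak for some wide bond $B\ni g$. For $2\le i\le\tau$ this event concerns one update of each edge, and its probability is exactly $u_g$.

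\begin{claim}\label{claim:trace}
If $(f,\tau)$ disagrees, then there is a chain from $(f,\tau)$ to a source such that all its slices are weak and no update lies in more than two of them.
\end{claim}
\begin{proof}
Consider a disagreeing update $(g,i)$ with $i\ge2$, and write $g=xy$. The update is weak. Just before it, $x$ and $y$ are joined by an open path avoiding $g$ in the upper configuration, but not in the lower. Let $C$ be the component of $x$ in the lower configuration with $g$ removed, and let $S$ be the component of $G-C$ that contains $y$. Since $G$ and $C$ are connected, so is $V\setminus S$. Thus $B=\partial S$ is a bond, and $g\in B\subseteq\partial C$.

Every edge of $B\setminus\{g\}$ is closed in the lower configuration, so $\sigma(B,g,i)$ is weak. The open path in the upper configuration uses some edge $g'\in B\setminus\{g\}$. The most recent update of $g'$ therefore disagrees. It belongs to $\sigma(B,g,i)$ and is earlier than $(g,i)$. If $B$ is wide, then $(g,i)$ is a source. If $B$ is narrow, we move to the earlier update and repeat.

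Starting from $(f,\tau)$, this process stops at a source and yields a chain of weak slices. Among all chains of weak slices with the same endpoints, take one of least length. Any two non-consecutive slices in it are disjoint, as otherwise it could be shortened. Hence each update lies in at most two slices.
\end{proof}

A fixed chain $\Gamma$ in which each update lies in at most two slices contains at least $\|\Gamma\|/2$ distinct updates. Its slices are therefore all weak with probability at most $e^{-b\|\Gamma\|/2}$. We apply a union bound to Claim~\ref{claim:trace}.

A slice meets at most two consecutive sweeps, so a chain from sweep $\tau$ to sweep $1$ has length at least $\tau-1$. By Lemma~\ref{lem:chains}, such chains contribute at most
\[ \sum_{j\ge\tau-1}8^{-j}\le8^{2-\tau}\le m^{-r}. \]
For any other chain, we need both that its slices are weak and that its last update is a source. Writing $g(\Gamma)$ for the edge of the last update, we obtain
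\[ p_f\le m^{-r}+\sum_{\Gamma\text{ from }(f,\tau)}\min\big\{e^{-b\|\Gamma\|/2},\,u_{g(\Gamma)}\big\}. \]
Bound each minimum by the geometric mean, and use the subadditivity of $x\mapsto x^{1/r}$. This gives
\[ p_f^{1/r}\le\frac1m+\sum_{\Gamma\text{ from }(f,\tau)}e^{-b\|\Gamma\|/(4r)}\,u_{g(\Gamma)}^{1/(2r)}. \]

Now sum over $f$. Reverse each chain and shift its sweep indices so that it starts at $(g(\Gamma),0)$. This map is injective, because all the original chains start in sweep $\tau$. Since $b/(4r)\ge s_0$, Lemma~\ref{lem:chains} and~\eqref{eq:fractional} give
\[ \sum_{f\in E}p_f^{1/r}
\le1+\sum_{g\in E}u_g^{1/(2r)}\sum_{j\ge0}8^{-j}
\le1+\frac87\,dK\le3dK . \]
This proves Theorem~\ref{thm:coupling}, and with it Theorems~\ref{thm:sse}, \ref{thm:rank} and~\ref{thm:reduction}. \qed

\end{document}
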